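# The tamed Euler scheme is first-order accurate, uniformly in time, without smoothness of the drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bréhier bounded the error of the classical tamed Euler scheme, as an approximation of the invariant law of a dissipative SDE with additive noise, by $C(e^{-\gamma t}+(1+t^R)h)$, for $C^2$ drifts and $C^2$ test functions. We remove the factor $t^R$ and answer his question on uniform moment bounds. We then prove order one under much weaker regularity. For arbitrary, possibly degenerate, noise and a contractive locally Lipschitz drift, the strong error is $O(h)$ in every $L^p$, uniformly in time. For nondegenerate noise, the bias is $O(h)$ in weighted total variation, with no logarithmic loss, for drifts that may be discontinuous, superlinear, non-gradient and non-contractive. Order one can fail if the noise is degenerate and the drift is not locally Lipschitz.

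## 1. Introduction

Let $W$ be an $\ell$-dimensional Brownian motion and $\sigma\in\mathbb R^{d\times\ell}$. Fix $\alpha,h_0>0$. For $h\in(0,h_0]$ and $t_n=nh$, consider

$$dX_t=f(X_t)\,dt+\sigma\,dW_t,\qquad X_0=x,$$

$$Y_{n+1}=Y_n+hf_h(Y_n)+\sigma(W_{t_{n+1}}-W_{t_n}),\qquad Y_0=x,\qquad f_h=\frac{f}{1+\alpha h|f|}.$$

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Invariant laws of $X$ and $Y$ are denoted by $\mu$ and $\mu_h$, and $\mathcal W_p$ is the Wasserstein distance. We use the following hypotheses, with $q\ge1$.

* **(A)** $f$ is Borel and locally bounded, and for some $\kappa,b\ge0$ and $c_0>0$,
$$(f(x)-f(y))\cdot(x-y)\le\kappa|x-y|^2,\qquad x\cdot f(x)\le b-c_0|x|^2 .$$
* **(G)** $|f(x)|\le C\langle x\rangle^q$.
* **(C)** $(f(x)-f(y))\cdot(x-y)\le-\gamma|x-y|^2$ for some $\gamma>0$.
* **(L)** $|f(x)-f(y)|\le C(\langle x\rangle+\langle y\rangle)^{q-1}|x-y|$.

Together, (C) and (L) imply (A) and (G). Constants $c,C,M>0$ may change from line to line. They depend on $f,\sigma,\alpha,h_0$ and the exponents under consideration, but never on $h$, $n$ or $x$.

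### 1.1 Known results

Bréhier [6] assumes (C), and that $f$ and $\varphi$ are $C^2$ with polynomially bounded derivatives. He proves

$$|\mathbb E\varphi(Y_n)-\mu(\varphi)|\le C\langle x\rangle^M\big(e^{-\gamma t_n}+(1+t_n^R)\,h\big),\tag{1}$$

and leaves open whether the moments of $Y_n$ are bounded uniformly in time. Angeli, Crisan and Ottobre [1] obtain uniform estimates for a different taming. They write that they could not improve (1) and are unsure whether this is possible.

*The same scheme with gradient drift.* Brosse, Durmus, Moulines and Sabanis [7] treat $f=-\nabla\Phi$ and $\sigma=\sqrt2I$, under (L) and the angle condition
$$\liminf_{|x|\to\infty}\frac{-x\cdot f(x)}{|x||f(x)|}>0.$$
They obtain uniform moments and a bias $O(h^{1/2})$ in weighted total variation. Their first-order bounds require at least a locally Lipschitz Jacobian $Df$. The angle condition does not follow from Bréhier's hypotheses, even for gradients. It fails along $(s^2-s,s)$ for $\Phi=|x|^2/2+(x_2^2-x_1)_+^4$.

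*Other tamings.* Long-time bounds of first or nearly first order are proved in [12, 19, 24] under second-order regularity of $f$. Under local Lipschitz hypotheses, [2] gives every order below $1/2$ in $\mathcal W_1$. For gradient drifts, [15] reaches essentially first order with a randomized midpoint scheme.

*Lipschitz drifts.* Pedrotti and Whalley [20] prove $\mathcal W_2(\mu_h,\mu)=O(h)$, with sharp dimension dependence, for the untamed scheme with $\sigma=\sqrt2I$. Their drift is $-\nabla\Phi$, globally Lipschitz, with $\Phi$ strongly convex. On finite horizons and for nondegenerate noise, stochastic sewing gives strong order $1-\varepsilon$ [8]; see [17, 18] for unbounded drifts.

*Discontinuous drifts.* Lytras, Makras and Sabanis [14] obtain order $1/4$ in $\mathcal W_2$ for a tamed subgradient scheme, under hypotheses that imply (A) and (G). Xin and Zhang [23] obtain nearly first order in $\mathcal W_2$ for strongly convex composite potentials, after Moreau–Yosida smoothing. For bounded drifts on finite horizons, Bencheikh and Jourdain [3] prove order $1/2$ in total variation. They obtain order one up to logarithms if $\operatorname{div}f\in L^p$ with $p\ge d$, or if $d=1$ and $f'$ is a finite measure.

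### 1.2 New results

**Theorem 1 (uniform moments).** *Assume (A), and let $\sigma$ be arbitrary. For every integer $k\ge1$,*
$$\mathbb E\langle Y_n\rangle^{2k}\le\frac{\langle x\rangle^{2k+4}}{(\langle x\rangle^2+t_n)^2}+C\le\langle x\rangle^{2k}+C .$$
*Every invariant law of the scheme satisfies $\mu_h(\langle\cdot\rangle^{2k})\le C$.*

**Theorem 2 (arbitrary noise).** *Assume (C) and (L), and let $\sigma$ be arbitrary. For every $p\ge2$,*
$$\sup_{n\ge0}\|X_{t_n}-Y_n\|_{L^p}\le C\langle x\rangle^Mh.\tag{2}$$
*Consequently,*
$$\mathcal W_p(\operatorname{Law}Y_n,\mu)\le e^{-\gamma t_n}\mathcal W_p(\delta_x,\mu)+C\langle x\rangle^Mh.\tag{3}$$
*The scheme has invariant laws, and all of them satisfy $\mathcal W_p(\mu_h,\mu)\le Ch$. If $|\varphi(y)-\varphi(z)|\le(\langle y\rangle+\langle z\rangle)^r|y-z|$ for some $r\ge0$, then*
$$|\mathbb E\varphi(Y_n)-\mu(\varphi)|\le C\langle x\rangle^M(e^{-\gamma t_n}+h).\tag{4}$$

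**Theorem 3 (nondegenerate noise).** *Assume (A) and (G), and let $\sigma\sigma^{\top}$ be invertible. Then $\mu$ and $\mu_h$ exist and are unique. For every $r\ge0$,*
$$\int\langle y\rangle^r\,|\mu_h-\mu|(dy)\le Ch,\tag{5}$$
*and, uniformly over Borel functions with $|\varphi|\le\langle\cdot\rangle^r$,*
$$|\mathbb E\varphi(Y_n)-\mu(\varphi)|\le C\langle x\rangle^M(e^{-ct_n}+h).\tag{6}$$

Theorem 1 answers Bréhier's question without any growth, continuity or angle condition. Estimate (4) strictly improves (1) under weaker hypotheses. Accuracy $\varepsilon$ now takes $O(\varepsilon^{-1}|\log\varepsilon|)$ steps instead of $O(\varepsilon^{-1}|\log\varepsilon|^{1+R})$.

Compared with [20], Theorem 2 needs no gradient structure, ellipticity or global Lipschitz bound. It also controls the strong error in every $L^p$, from any starting point.

Theorem 3 doubles the total variation order of [7] without assuming that $f$ is continuous. It implies order $1$ in $\mathcal W_1$ and order $1/2$ in $\mathcal W_2$, for a class of drifts containing that of [14]. To my knowledge, it is the first $O(h)$ total variation bound on the invariant law for discontinuous drifts in arbitrary dimension.

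Section 6 shows that these results are sharp in two respects. We do not track the dependence on the dimension, and in that regard we do not improve on [14, 20, 23].

**Notation.** Let $P_t$ and $L=\frac12\sigma\sigma^\top:D^2+f\cdot\nabla$ be the semigroup and generator of $X$. Let $Q$ be the transition kernel of $Y$. Set $Tx=x+hf_h(x)$ and $V=\langle\cdot\rangle^2$. We often use
$$|f_h|\le|f|,\qquad h|f_h|\le1/\alpha,\qquad|f-f_h|\le\alpha h|f|^2,\qquad V(x+z)\le2V(x)V(z).$$

In Theorems 2 and 3 the SDE has a unique local strong solution (by [22] in the latter case). Hypothesis (A) and Itô's formula give non-explosion and
$$LV^k\le-cV^k+C,\qquad P_tV^k\le e^{-ct}V^k+C.\tag{7}$$

## 2. Proof of Theorem 1

The following variant of Cépa's inequality for monotone operators [9] replaces the angle condition.

**Lemma 4.** *Assume (A). For every $a>0$ there is $C_a$ such that*
$$x\cdot f(x)\le C_a-\tfrac{c_0}2|x|^2-a|f(x)|.$$
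*Hence, for every $\Lambda>0$, there is $R_\Lambda$ such that*
$$V(Tx)\le V(x)-\Lambda h\qquad\text{for all }|x|\ge R_\Lambda,\ h\le h_0.\tag{8}$$

*Proof.* Given $R>0$, choose $y$ with $|y|=R$ and $y\cdot f(x)=-R|f(x)|$. The one-sided Lipschitz bound gives
$$x\cdot f(x)\le y\cdot f(x)+f(y)\cdot(x-y)+\kappa|x-y|^2\le-R|f(x)|+(\kappa+1)|x|^2+C_R.$$
Put $\varepsilon=c_0/(2(c_0+\kappa+1))$ and $R=a/\varepsilon$. Adding $\varepsilon$ times this inequality to $1-\varepsilon$ times the second inequality of (A) proves the first claim.

Since $h|f_h|\le1/\alpha$,
$$V(Tx)-V(x)\le h\,\frac{2x\cdot f(x)+|f(x)|/\alpha}{1+\alpha h|f(x)|}.$$
Take $2a=1/\alpha+\Lambda\alpha h_0$. The numerator is then at most $2C_a-c_0|x|^2-\Lambda\alpha h_0|f(x)|$. For large $|x|$ this is at most $-\Lambda(1+\alpha h|f(x)|)$. ∎

The drift in (8) is not geometric. We therefore use a time-dependent Lyapunov function, as in the theory of subgeometric ergodicity [21]. For $s\ge0$ and $v\ge1$, put
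$$G_s(v)=\frac{v^{k+2}}{(v+s)^2},\qquad g_s=G_s(V),\qquad m_s=\frac{g_s}V.$$
Differentiation gives
$$k\frac{G_s}v\le G_s'\le(k+2)\frac{G_s}v,\qquad|G_s''|\le C\frac{G_s}{v^2},\qquad0\le-\partial_sG_s\le2\frac{G_s}v.$$
In particular $G_s(v)/v$ is nondecreasing and $G_s(v)/v^{k+2}$ is nonincreasing in $v$. It follows that
$$|D^2g_s|\le Cm_s,\qquad m_s(x+z)\le(2V(z))^{k+1}m_s(x),\qquad g_s\le g_{s+h}+2hm_s.$$
Taylor's formula around $Tx$, together with $|Tx-x|\le1/\alpha$, gives
$$Qg_s(x)=\mathbb Eg_s(Tx+\sigma W_h)\le g_s(Tx)+C_1h\,m_s(x).$$
If $|x|\ge R_\Lambda$, then (8) gives
$$g_s(x)-g_s(Tx)\ge k\Lambda h\,m_s(Tx)\ge c_1\Lambda h\,m_s(x).$$
The constants $c_1,C_1$ do not depend on $s$ or $\Lambda$. Choose $\Lambda=(C_1+2)/c_1$. Then $Qg_s(x)\le g_{s+h}(x)$ for $|x|\ge R_\Lambda$.

For $|x|<R_\Lambda$ we have $|Tx-x|\le Ch$. On the ball of radius $R_\Lambda+1/\alpha$ we have $m_s+|\nabla g_s|\le C(1+s)^{-2}$. Hence, on all of $\mathbb R^d$,
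$$Qg_s\le g_{s+h}+Ch(1+s)^{-2}.$$
Since $g_0=V^k$, iteration yields
$$Q^nV^k\le g_{t_n}+C\sum_{j\ge0}h(1+jh)^{-2}\le g_{t_n}+C.$$

If $\mu_h$ is invariant, then $\mu_h(V^k\wedge R)\le\mu_h(g_{t_n}\wedge R)+C$. Let $n\to\infty$ and then $R\to\infty$. ∎

## 3. Two convolution kernels

Both error estimates rest on the next lemma. For a function $F$ on $\mathbb R^m$, put $F_{[h]}(z)=h^{-m/2}F(z/\sqrt h)$. Let $\mathcal N_s$ be the Gaussian measure $N(0,sI_m)$.

**Lemma 5.** *Let $K$ be the radial Schwartz function on $\mathbb R^m$ with Fourier transform*
$$\widehat K(\xi)=\frac{|\xi|^2/2}{e^{|\xi|^2/2}-1}.$$
*There is a radial function $\Theta$, with $\int\langle z\rangle^j|\Theta(z)|\,dz<\infty$ for all $j$, such that*
$$K_{[h]}-\delta_0=\tfrac h2\Delta\Theta_{[h]},\tag{9}$$
$$\int_0^h(\mathcal N_s-\delta_0)\,ds=h\,(\mathcal N_h-\delta_0)*(\delta_0-\Theta_{[h]}).\tag{10}$$

*Proof.* Let $\omega_s$ be the uniform probability on the sphere of radius $s$. Let $\Gamma_s\ge0$ be the Green function of $-\Delta$ in the ball $B_s$ with pole $0$, extended by zero. Then $\Delta\Gamma_s=\omega_s-\delta_0$, and testing against $|z|^2$ gives $\int\Gamma_s=s^2/(2m)$.

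Define $\Theta=2\int K(z)\Gamma_{|z|}\,dz$. Then
$$\int\langle y\rangle^j|\Theta(y)|\,dy\le\frac1m\int|K(z)|\,|z|^2\langle z\rangle^j\,dz<\infty.$$
Since $K$ is radial with integral one, $\frac12\Delta\Theta=K-\delta_0$. Scaling gives (9).

With $\lambda=h|\xi|^2/2$, identity (9) shows that $\widehat{\Theta_{[h]}}=1/\lambda-1/(e^\lambda-1)$. Both sides of (10) therefore have Fourier transform $h\big((1-e^{-\lambda})/\lambda-1\big)$. ∎

## 4. Proof of Theorem 2

We split the local error into a telescoping term, a martingale increment and a remainder. The idea of such a corrector is due to Pedrotti and Whalley [20], who construct it by spectral calculus for the reversible generator in $L^2(\mu)$. We construct it from the noise alone, by convolution. It then inherits the Lipschitz bound of $f$ in every direction, including directions without noise.

By Theorem 1 and (7), we may assume $h\le\min(1,1/\gamma)$. Say that a family of random variables is $\mathcal O(h^a)$ if, for every $p$, its $L^p$ norms are at most $C\langle x\rangle^Mh^a$, uniformly in the time indices. By Hölder's inequality these orders multiply. By Theorem 1 and (7), $Y_n$ and $X_t$ are $\mathcal O(1)$.

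**Step 1: the corrector.** Apply Lemma 5 in $\mathbb R^\ell$ and set
$$U(y)=h\Big(f(y)-\int f(y+\sigma z)\,\Theta_{[h]}(z)\,dz\Big).$$
By (L) and the moment bounds on $\Theta$,
$$|U(y)|\le Ch\langle y\rangle^q,\qquad|U(y)-U(y')|\le Ch(\langle y\rangle+\langle y'\rangle)^{q-1}|y-y'|.\tag{11}$$
Integrating $z\mapsto f(y+\sigma z)$ against (10) gives
$$\mathbb E\int_0^h\big(f(y+\sigma W_s)-f(y)\big)\,ds=\mathbb EU(y+\sigma W_h)-U(y).\tag{12}$$

**Step 2: the local error.** For $s\in[t_n,t_{n+1}]$, put $\bar X^n_s=X_{t_n}+\sigma(W_s-W_{t_n})$. Then $\bar X_s^n-X_{t_n}=\mathcal O(h^{1/2})$ and $X_s-\bar X^n_s=\mathcal O(h)$. We have
$$\int_{t_n}^{t_{n+1}}\big(f(X_s)-f(X_{t_n})\big)\,ds=U(X_{t_{n+1}})-U(X_{t_n})+\zeta_n+\eta_n,\tag{13}$$
where
$$\zeta_n=\int_{t_n}^{t_{n+1}}\big(f(\bar X^n_s)-f(X_{t_n})\big)\,ds-\big(U(\bar X^n_{t_{n+1}})-U(X_{t_n})\big),$$
$$\eta_n=\int_{t_n}^{t_{n+1}}\big(f(X_s)-f(\bar X^n_s)\big)\,ds-\big(U(X_{t_{n+1}})-U(\bar X^n_{t_{n+1}})\big).$$
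By (L) and (11), $\zeta_n=\mathcal O(h^{3/2})$ and $\eta_n=\mathcal O(h^2)$. By (12), $\mathbb E[\zeta_n\mid\mathcal F_{t_n}]=0$.

Define $Z_0=-U(x)$ and $Z_{n+1}=(1-h)Z_n+\zeta_n$. The inequalities of Burkholder and Minkowski give, for $p\ge2$,
$$\Big\|\sum_{j<n}(1-h)^{n-1-j}\zeta_j\Big\|_{L^p}^2\le C\sum_{j<n}(1-h)^{2(n-1-j)}\|\zeta_j\|_{L^p}^2\le C\langle x\rangle^Mh^2.$$
Thus $Z_n$ and $S_n:=U(X_{t_n})+Z_n$ are both $\mathcal O(h)$.

**Step 3: stability.** Let $v_n=X_{t_n}-Y_n-S_n$, so that $v_0=0$. By (13), $v_{n+1}=v_n+hD_n$, where
$$D_n=f(Y_n+v_n)-f(Y_n)+r_n,$$
$$r_n=f(X_{t_n})-f(X_{t_n}-S_n)+(f-f_h)(Y_n)+Z_n+\eta_n/h=\mathcal O(h).$$
Hypothesis (C) and Young's inequality give
$$|v_{n+1}|^2\le(1-\gamma h)|v_n|^2+\frac h\gamma|r_n|^2+h^2|D_n|^2.$$
Taking $L^{p/2}$ norms and summing the geometric series,
$$\sup_n\|v_n\|_{L^p}^2\le\gamma^{-2}\sup_n\|r_n\|_{L^p}^2+\gamma^{-1}h\sup_n\|D_n\|_{L^p}^2.\tag{14}$$
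Since $D_n=\mathcal O(1)$, this gives $v_n=\mathcal O(h^{1/2})$. By (L), it follows that $D_n=\mathcal O(h^{1/2})$. A second application of (14) gives $v_n=\mathcal O(h)$, which proves (2).

**Step 4: consequences.** By (C), solutions driven by the same noise satisfy $|X_t^x-X_t^y|\le e^{-\gamma t}|x-y|$. Together with (7), this gives a unique invariant law $\mu$, which has all moments, and (3) follows from (2). Estimate (4) follows from (3) with $p=2$, the Cauchy–Schwarz inequality and Theorem 1.

The kernel $Q$ is Feller, so Theorem 1 and the Krylov–Bogoliubov argument give an invariant law. Starting $X$ and $Y$ from any such law $\mu_h$ gives
$$\mathcal W_p(\mu_h,\mu)\le e^{-\gamma t_n}\mathcal W_p(\mu_h,\mu)+Ch.$$
Let $n\to\infty$. ∎

## 5. Proof of Theorem 3

Replacing $\sigma$ by $(\sigma\sigma^\top)^{1/2}$, we may assume that $\sigma$ is square and invertible. For a signed measure or a function, write
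$$\|\nu\|_{(m)}=\int\langle y\rangle^m\,|\nu|(dy).$$

For fixed $h$, the averages $n^{-1}\sum_{j=1}^n\delta_0Q^j$ are tight by Theorem 1 and have uniformly bounded densities. They are therefore relatively weakly compact in $L^1$, and any limit point is invariant. The invariant law $\mu_h$ is unique because $Q$ has a strictly positive density.

For $h>1$, estimates (5) and (6) follow from the moment bounds. We assume $h\le1$ from now on. Fix an integer $k\ge1$ with $2k\ge r$.

### 5.1 Mixing

**Lemma 6.** *The SDE has a unique invariant law $\mu$, it has all moments, and*
$$\|\delta_xP_t-\mu\|_{(2k)}\le Ce^{-ct}\langle x\rangle^{2k},\tag{15}$$
$$\|\delta_xQ^n-\mu_h\|_{(2k)}\le C\langle x\rangle^M(e^{-ct_n}+h).\tag{16}$$

*Proof.* We follow Hairer and Mattingly [11], allowing a small defect in the drift condition. Let $\Psi=V^k$ and $N=\lceil1/h\rceil$. Let $\Pi$ be either $P_1$ or $Q^N$.

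*Drift.* Expanding the polynomial $\Psi$ and using (G) and (7), with $c\le1$, gives
$$Q\Psi\le\Psi+hL\Psi+Ch^2\langle\cdot\rangle^M\le(1-ch)\Psi+Ch+Ch^2\langle\cdot\rangle^M.$$
Iterate this and use Theorem 1. For both choices of $\Pi$ we get
$$\Pi\Psi\le\lambda\Psi+B+F,$$
with $\lambda<1$ and $B>0$ independent of $h$. Here $F=0$ for $P_1$, and $F=Ch\langle\cdot\rangle^M$ for $Q^N$.

*Overlap.* Fix $R\ge1$ and $|x|\le R$. Let $Z$ be either $X$, with $\tau=1$, or the interpolation
$$Z_t=Y_n+(t-t_n)f_h(Y_n)+\sigma(W_t-W_{t_n}),\qquad t\in[t_n,t_{n+1}],$$
with $\tau=Nh\in[1,2]$. Until the exit time $\tau'$ from $B_{R+1}$, the drift of $Z$ is bounded by $\sup_{B_{R+1}}|f|$.

By Girsanov's theorem there is a probability $\widetilde{\mathbb P}$, with $\mathbb E(d\widetilde{\mathbb P}/d\mathbb P)^2\le C_R$, under which $Z$ has no drift up to $\tau\wedge\tau'$. The transition density of killed Brownian motion is continuous and positive inside the domain. Hence, for every Borel set $E$,
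$$c_R|E\cap B_1|\le\widetilde{\mathbb P}(Z_\tau\in E,\ \tau<\tau')\le\big(C_R\,\Pi(x,E)\big)^{1/2}.$$
So there is $\delta\in(0,1)$, independent of $h$, such that $\Pi(x,E)+\Pi(y,E^c)\ge\delta$ for all $E$ and all $|x|,|y|\le R$. Equivalently, $\|\delta_x\Pi-\delta_y\Pi\|_{(0)}\le2-2\delta$.

*Contraction.* Write $S=\Psi(x)+\Psi(y)$. Choose $R$ so that $S\le8B/(1-\lambda)$ implies $|x|,|y|\le R$. Put
$$\beta=\frac{\delta}{2B},\qquad\|\nu\|_*=\int(1+\beta\Psi)\,d|\nu|,\qquad\omega=\max\Big(1-\frac\delta2,\frac{1+\lambda}2\Big)<1.$$
When $S\le8B/(1-\lambda)$, use the overlap bound. Otherwise, use $\lambda S+2B\le\frac{1+\lambda}2S-2B$. In both cases,
$$\|\delta_x\Pi-\delta_y\Pi\|_*\le\omega(2+\beta S)+\beta\big(F(x)+F(y)\big).$$
For probabilities $\nu,\nu'$, integrate this against a coupling of the positive and negative parts of $\nu-\nu'$. This gives
$$\|\nu\Pi-\nu'\Pi\|_*\le\omega\|\nu-\nu'\|_*+\beta(\nu+\nu')(F).\tag{17}$$

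For $P_1$, this is a strict contraction on the complete space of probabilities that integrate $\Psi$. Its fixed point $\mu$ is invariant for every $P_t$, since $\mu P_t$ is also fixed. Iteration and (7) give (15), which implies uniqueness. As $k$ is arbitrary, $\mu$ has all moments.

For $Q^N$, write $n=jN+i$ with $0\le i<N$, so that $j\ge t_n/2-1$. Apply (17) $j$ times, starting from $\nu=\delta_xQ^i$ and $\nu'=\mu_h$. By Theorem 1, each defect term is at most $Ch\langle x\rangle^M$. Summing the geometric series gives (16). ∎

It remains to prove (5), since (5) and (16) imply (6). Note that
$$\operatorname{div}f\le\kappa_1:=\kappa d\quad\text{in the sense of distributions},\tag{18}$$
because mollifications of $f$ satisfy the same one-sided Lipschitz bound.

The rest of the proof uses only (15), (18), the moment bounds for $\mu_h$, and
$$|f|+|f_h|\le C\langle\cdot\rangle^q,\qquad h|f_h|\le C,\qquad|f-f_h|\le Ch\langle\cdot\rangle^{2q}.\tag{19}$$
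These properties are preserved by the change of variables $y\mapsto\sigma^{-1}y$. We may therefore assume that $\sigma=I$.

### 5.2 An exact elliptic equation for the numerical invariant law

Invariance means that $\mu_h=\mathcal N_h*T_\#\mu_h$, where $T_\#$ denotes the push-forward. Since $T_\#\mu_h$ has all moments, $\mu_h$ has a Schwartz density $\rho$.

Put $\nu=(T_\#\mu_h-\mu_h)/h$. In Fourier variables, invariance reads $(e^{h|\xi|^2/2}-1)\widehat\rho=h\widehat\nu$. With the kernel $K$ of Lemma 5 in $\mathbb R^d$, this is
$$-\tfrac12\Delta\rho=K_{[h]}*\nu.$$
For a Borel function $w$ of polynomial growth, write $\widetilde w=K_{[h]}*w$. Test the equation against $w$ and apply Taylor's formula to $\widetilde w(Ty)-\widetilde w(y)$. We obtain
$$-\frac12\int w\,\Delta\rho=\int f\cdot\nabla\widetilde w\;\rho+\mathcal E(w),\tag{20}$$
where
$$\mathcal E(w)=\int(f_h-f)\cdot\nabla\widetilde w\;\rho+h\int\!\!\int_0^1(1-s)\,D^2\widetilde w\big(y+shf_h(y)\big)[f_h(y),f_h(y)]\,ds\,\rho(y)\,dy.$$

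The next lemma shows that the one-sided bound (18) can replace smoothness of $f$.

**Lemma 7.** *The distribution $J=\operatorname{div}(f\rho)$ is a signed measure. For every $m\ge0$, uniformly in $h$,*
$$\|J\|_{(m)}+\|\nabla\rho\|_{(m)}+\|\Delta\rho\|_{(m)}\le C.$$

*Proof.* We prove three inequalities and combine them.

(a) By (18), $\vartheta=\kappa_1-\operatorname{div}f$ is a nonnegative Radon measure. Test it against $\langle\cdot\rangle^m\rho$ times a smooth cutoff increasing to $1$. This gives
$$\int\langle y\rangle^m\rho\,d\vartheta=\int\big(\kappa_1\langle y\rangle^m\rho+f\cdot\nabla(\langle y\rangle^m\rho)\big)\,dy\le C\big(1+\|\nabla\rho\|_{(m+q)}\big).$$
Since $J=f\cdot\nabla\rho+\kappa_1\rho-\rho\vartheta$, we conclude that
$$\|J\|_{(m)}\le C\big(1+\|\nabla\rho\|_{(m+q)}\big)<\infty.\tag{21}$$
In particular, $\int f\cdot\nabla g\,\rho=-\int g\,dJ$ whenever $g\in C^1$ and $g,\nabla g$ have polynomial growth.

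(b) If $|w|\le\langle\cdot\rangle^m$, then $|D^j\widetilde w|\le Ch^{-j/2}\langle\cdot\rangle^m$ for $j=0,1,2$. By (19) and the moment bounds, $|\mathcal E(w)|\le C$. The first term on the right of (20) equals $-\int\widetilde w\,dJ$. Taking the supremum over $w$ gives
$$\|\Delta\rho\|_{(m)}\le C\big(1+\|J\|_{(m)}\big).\tag{22}$$

(c) Let $\chi$ be a smooth radial probability density supported in $B_1$, and put $H=-\int\chi(z)\Gamma_{|z|}\,dz$. Then $H$ is supported in $B_1$, $\nabla H\in L^1$, and $\Delta H=\delta_0-\chi$. For $a\in(0,1]$, set $\chi_a=a^{-d}\chi(\cdot/a)$ and $H_a=a^{2-d}H(\cdot/a)$. Then $\nabla\rho=\nabla\chi_a*\rho+\nabla H_a*\Delta\rho$, so
$$\int_{B(z,1)}|\nabla\rho|\le C\int_{B(z,2)}\big(a|\Delta\rho|+a^{-1}\rho\big).$$
Take $a=\varepsilon\langle z\rangle^{-q}$ with $\varepsilon\in(0,1]$, multiply by $\langle z\rangle^{m+q}$, and integrate in $z$. With $C$ independent of $\varepsilon$, we get
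$$\|\nabla\rho\|_{(m+q)}\le C\varepsilon\|\Delta\rho\|_{(m)}+C\varepsilon^{-1}\|\rho\|_{(m+2q)}.\tag{23}$$

Combining (21)–(23) gives $\|\Delta\rho\|_{(m)}\le C\varepsilon\|\Delta\rho\|_{(m)}+C/\varepsilon$. The left side is finite because $\rho$ is Schwartz, so a small fixed $\varepsilon$ bounds it uniformly in $h$. Then (23) and (21) bound the other two terms. ∎

### 5.3 The Poisson equation

As in [16], we express the bias through a Poisson equation. Let $\varphi$ be a bounded Borel function with $|\varphi|\le\langle\cdot\rangle^{2k}$. Put $\psi=\varphi-\mu(\varphi)$ and $p=d+1$.

**Lemma 8.** *There is $u\in W^{2,p}_{\rm loc}\subset C^1$ with $Lu=-\psi$ almost everywhere. With $M_0=2k+2q+1$ and $C$ independent of $\varphi$,*
$$|u|+|\nabla u|+|\Delta u|\le C\langle\cdot\rangle^{M_0},\qquad\big\|\langle\cdot\rangle^{-M_0}D^2u\big\|_{L^p(\mathbb R^d)}\le C.$$

*Proof.* We use three standard facts about $L=\frac12\Delta+f\cdot\nabla$ on balls, where $f$ is bounded and measurable.

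* For $\varepsilon\ge0$, the problem $(\varepsilon-L)w=\psi$ has a solution in $W^{2,p}\cap W_0^{1,p}$ [10, Theorem 9.15].
* One has $\|w\|_{W^{2,p}(B_1)}\le C(\|w\|_{L^p(B_2)}+\|Lw\|_{L^p(B_2)})$, where $C$ depends only on $d$, $p$ and $\sup_{B_2}|f|$ [10, Theorem 9.11].
* Itô's formula holds for $W^{2,p}$ functions of $X$, up to the exit time from the ball [13, §2.10].

For $\varepsilon\in[0,1]$, set $u_\varepsilon=\int_0^\infty e^{-\varepsilon t}P_t\psi\,dt$, and let $u=u_0$. By (15), $|u_\varepsilon|\le C\langle\cdot\rangle^{2k}$, and $u_\varepsilon\to u$ pointwise as $\varepsilon\to0$.

For $\varepsilon>0$, Itô's formula identifies the Dirichlet solution on $B_R$ with $\mathbb E\int_0^{\tau_R}e^{-\varepsilon t}\psi(X_t)\,dt$, where $\tau_R$ is the exit time. These solutions converge boundedly to $u_\varepsilon$ as $R\to\infty$. The interior estimate lets us pass to weak limits in $W^{2,p}_{\rm loc}$, first as $R\to\infty$ and then as $\varepsilon\to0$. Hence $u\in W^{2,p}_{\rm loc}$ and $Lu=-\psi$.

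Fix $y$ and put $a=\langle y\rangle^{-q}$. The function $z\mapsto u(y+az)$ solves an equation on $B_2$ whose drift $af(y+az)$ is bounded independently of $y$. Its $W^{2,p}(B_1)$ norm is therefore at most $C\langle y\rangle^{2k}$. Sobolev embedding and a covering argument give
$$|\nabla u(y)|\le C\langle y\rangle^{2k+q},\qquad\|D^2u\|_{L^p(B(y,1))}\le C\langle y\rangle^{2k+2q}.$$
Summing over unit balls gives the weighted $L^p$ bound, because $p>d$. The bound on $\Delta u$ follows from $\Delta u=-2\psi-2f\cdot\nabla u$. ∎

### 5.4 Proof of (5)

Take $w=u$ in (20), and use $\int u\,\Delta\rho=\int\rho\,\Delta u$. This gives
$$\mu_h(\varphi)-\mu(\varphi)=-\int\big(\tfrac12\Delta u+f\cdot\nabla u\big)\rho=-\int(\widetilde u-u)\,dJ+\mathcal E(u).\tag{24}$$

By (9), $\widetilde u-u=\frac h2\Theta_{[h]}*\Delta u$. Hence $|\widetilde u-u|\le Ch\langle\cdot\rangle^{M_0}$, and this holds everywhere because $\widetilde u-u$ is continuous. By Lemma 7,
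$$\Big|\int(\widetilde u-u)\,dJ\Big|\le Ch\|J\|_{(M_0)}\le Ch.$$

The first term of $\mathcal E(u)$ is at most $Ch$ in absolute value, by (19) and $|\nabla\widetilde u|\le C\langle\cdot\rangle^{M_0}$.

For the second term, put $g=\langle\cdot\rangle^{-M_0}|D^2u|$, $A=\langle\cdot\rangle^{-d-1}$ and $j=M_0+d+1$. Since $K$ is Schwartz, $|K(z+z')|\le C\langle z\rangle^{-j}\langle z'\rangle^j$. Applying this with $z'=s\sqrt h\,f_h(y)$ gives
$$\big|D^2\widetilde u\big(y+shf_h(y)\big)\big|\le C\langle y\rangle^{qj+M_0}\,(A_{[h]}*g)(y),\qquad s\in[0,1].$$
Let $m=qj+M_0+2q$. By the inequalities of Hölder and Young, the second term of $\mathcal E(u)$ is bounded by
$$Ch\,\|g\|_{L^{d+1}}\,\big\|\langle\cdot\rangle^m\rho\big\|_{L^{(d+1)/d}}.$$
The first norm is bounded by Lemma 8. The second is bounded by Lemma 7 and the embedding $W^{1,1}(\mathbb R^d)\subset L^{(d+1)/d}(\mathbb R^d)$.

Thus (24) gives $|\mu_h(\varphi)-\mu(\varphi)|\le Ch$. Taking the supremum over bounded $\varphi$ with $|\varphi|\le\langle\cdot\rangle^{2k}$ proves (5), and with it Theorem 3. ∎

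## 6. Sharpness

**Order one cannot be improved.** Take $d=1$, $f(y)=-y$ and $\sigma=1$, so that $\int y^2\,d\mu=\frac12$. Invariance of the second moment gives $2\int yf_h\,d\mu_h+h\int f_h^2\,d\mu_h+1=0$. Since $-yf_h(y)\le y^2$, and $\int f_h^2\,d\mu_h\to\frac12$ by (5),
$$\int y^2\,d\mu_h-\int y^2\,d\mu\ge\frac h2\int f_h^2\,d\mu_h=\frac h4+o(h).$$

**One cannot drop both (L) and nondegeneracy.** Take $d=2$, $\sigma=0$ and $\theta>2$. Define
$$\Phi(x_1,x_2)=\frac{x_1^2+x_2^2}2+\max_{|s|\le1}\big(sx_2-|s|^\theta x_1-|s|^{2\theta}\big).$$
The maximum is convex, Lipschitz and nonnegative, and it vanishes at $0$. Let $-f(x)$ be the element of least norm in $\partial\Phi(x)$. Then $f$ satisfies (A), (C), and (G) with $q=1$. The equation $\dot X=f(X)$ is the well-posed gradient flow of $\Phi$ [5, Theorem 3.1], and $\mu=\delta_0$.

For small $a>0$, put $y_a=3\theta a^{2\theta-1}$ and $z_\pm=(a^\theta,\pm y_a)$. At $z_\pm$, the expression being maximized is strictly concave in $s$, with critical point $s=\pm a$. By Danskin's theorem [4], $\Phi$ is differentiable at $z_\pm$ and
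$$f(z_\pm)=\big(0,\mp(y_a+a)\big).$$
Choose the step size
$$h=\frac{2y_a}{(y_a+a)(1-2\alpha y_a)}\sim6\theta a^{2\theta-2}.$$
Then $Tz_\pm=z_\mp$. Start the scheme at $z_+$ and take $\varphi(x)=x_1$. For every $n$,
$$\varphi(Y_n)-\mu(\varphi)=a^\theta\asymp h^{\theta/(2\theta-2)}.$$
The exponent is less than $1$ and tends to $1/2$ as $\theta\to\infty$. So (4) and (6) both fail for this contractive drift of linear growth.
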